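\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\Ne{\mathcal N}
\def\Oc{\mathcal O}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Axioms for motivic Chern classes without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a linear algebraic group act on a smooth variety with finitely many orbits. Feh\'er, Rim\'anyi and Weber characterized the motivic Chern classes of the orbits by interpolation axioms, assuming that the action is positive and the stabilizers are connected. With neither assumption, we prove that a support axiom and a smallness axiom cut out exactly the span of the motivic Chern classes of the equivariant local systems on the orbits. We characterize the individual classes by interpolation whenever the reductive parts of the stabilizers have only constant invariants on the normal spaces. This covers all positive actions, with arbitrary stabilizers, and all smooth spherical varieties. An action on a quadric shows that, unlike in cohomology, nonvanishing of the Euler classes does not suffice for axioms of this kind.
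\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of singular varieties are defined through resolutions, but a large symmetry group often makes it possible to find them by interpolation. Let a linear algebraic group $G$ act on a smooth variety $V$ with finitely many orbits. If the normal bundles of the orbits have nonzero equivariant Euler classes, then the Chern-Schwartz-MacPherson (CSM) class of an orbit is determined by a few properties of its restrictions to the orbits \cite{RV,FR}.

The K-theoretic counterpart of the CSM class is the motivic Chern class of \cite{BSY}. Feh\'er, Rim\'anyi and Weber \cite[Thms.~5.3, 5.5]{FRW} characterized it by axioms modeled on Okounkov's stable envelopes \cite{O}. They need two hypotheses. The stabilizers must be connected, and the action must be \emph{positive}: each stabilizer contains a one parameter subgroup with positive weights on the normal space. In \cite[\S5.3]{FRW} they predict that suitable modifications hold without these hypotheses. We make three contributions to this problem.

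\subsection{Arbitrary actions}
Theorem \ref{thm:span} holds for every action with finitely many orbits. It says that a class is a $\Z[y^{\pm1}]$-linear combination of the motivic Chern classes of the equivariant local systems on the orbits if and only if it is supported on the conormal variety and is small along every one parameter subgroup. Together with a normalization, these two axioms determine the class of an orbit up to such a combination over smaller orbits.

\subsection{Interpolation without positivity and connectedness}
Let $\nu$ be the normal space to an orbit, $L$ a maximal reductive subgroup of the stabilizer, and $\T$ a maximal torus of $L$. Positivity is equivalent to $\C[\nu]^{\T}=\C$. We replace it by the weaker condition
\[
\C[\nu]^{L}=\C ,
\]
and we allow $L$ to be disconnected. Under this condition Theorem \ref{thm:main} characterizes each motivic Chern class by its restrictions to the orbits. The new axiom is the vanishing of a mean value over $L$, and no divisibility axiom is needed. For positive actions the new axiom reduces to the condition of \cite{FRW} that the Newton polytope misses the origin.

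The theorem applies to the orbits of all symmetric subgroups on flag varieties and to all smooth spherical varieties. It also applies to $\SL_2$ acting on $\C^2$, where the axioms of \cite{FRW} fail. For connected solvable groups, Theorem \ref{thm:vertex} gives a characterization as soon as there are no zero normal weights.

\subsection{The limits of interpolation}
One would like to assume only that the Euler classes are nonzero, as in cohomology. Theorem \ref{thm:quadric} shows that this is impossible for axioms of the above kind, even for projective $V$ and connected stabilizers. We exhibit a class which has the correct normalization, vanishes on all other orbits, and is not the motivic Chern class. Moreover, by Proposition \ref{prop:sharp}, $\C[\nu]^L=\C$ is the exact condition for the existence of a linear axiom valid for all varieties mapping to $\nu\setminus\{0\}$.

\subsection{Related work}
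The theorem of \cite{FRW} is reviewed in \cite{FRW2}. The comparison with stable envelopes was developed for Schubert cells and Bia{\l}ynicki-Birula cells in \cite{AMSS,Ko,KW}; these strata have positive normal spaces. The induction over orbits used below comes from \cite{O,FRW}, and Theorem \ref{thm:small} is a version of Weber's limit formula \cite{We}, \cite[Thm.~4.2]{FRW}. Weight conditions along all one parameter subgroups, and their stability under push-forward, appear at the categorical level in \cite{PT}. Our mean value is an Euler characteristic of Hodge cohomology of a quotient stack, see \cite[\S7]{Te} and \cite{KP}. We compute it by weight estimates on unstable strata, a method due to Teleman \cite{Te}.

\section{The motivic Chern class}

We work over $\C$. Groups are linear algebraic and may be disconnected, also when they are reductive. We write $K^G(V)$ for the Grothendieck group of equivariant coherent sheaves, $\Rep(G)$ for the representation ring, and
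\[
\lambda_y(E)=\sum_p[\Lambda^pE]\,y^p,\qquad q=-y.
\]

An equivariant map from a variety $X$ to a smooth variety $V$ has a class $\mC(X\to V)\in K^G(V)[y]$, see \cite[\S2]{FRW}. It is additive in $X$, and it is compatible with restriction to invariant open subsets of $V$ and to subgroups of $G$. For a proper map $f:Y\to V$ with $Y$ smooth it equals $f_*\lambda_y(T^*Y)$. By equivariant completion and resolution, such maps generate the Grothendieck group of $G$-varieties over $V$. Hence a statement which is additive in $X$ needs to be checked only for them.

The equivariant $\chi_y$-genus is
\begin{equation}\label{eq:chi}
\chi_y(X)=\sum_{i,p}(-1)^i\,[\mathrm{gr}_F^pH^i_c(X;\C)]\,q^p\in\Rep(\pi_0G)[y].
\end{equation}
It equals $\mC(X\to\mathrm{pt})$, since both are additive and they agree for smooth complete $X$ by Hodge theory.

\section{Newton polytopes and N-smallness for disconnected groups}

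\subsection{Degrees and localization}
Let $s:\C^*\to G$ be a cocharacter with centralizer $M=Z_G(s)$, and let $V$ be a smooth $G$-variety. The fixed locus $V^s$ is a smooth $M$-variety. The ring $K^M(V^s)[y^{\pm1}]$ is graded by the weights of $s$, with $y$ in degree $0$. We complete it by allowing infinitely many terms of negative degree, and we denote by $\deg_s$ the top degree of an element.

Let $N$ be the normal bundle of $V^s$, and $N_-$ its part of negative weights. On each $M$-orbit of components, the top term of $\lambda_{-1}(N^*)$ is $\pm\det N_-^*$. So $\lambda_{-1}(N^*)$ is invertible in the completion, and we can put
\[
\loc_s(c)=\frac{c|V^s}{\lambda_{-1}(N^*)}\qquad\text{for }c\in K^G(V)[y^{\pm1}].
\]
Comparing top terms gives
\begin{equation}\label{eq:top}
\loc_s\lambda_y(T^*V)=q^{\rk N_-}\lambda_y(T^*V^s)+(\text{terms of negative degree}).
\end{equation}

\begin{definition}
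The class $c$ is \emph{N-small} if $\deg_s\loc_s(c)\le0$ for every cocharacter $s$ of $G$.
\end{definition}

We need the following variant of the Lefschetz formula of \cite{Th}, which keeps the action of the whole group $M$.

\begin{lemma}\label{lem:LRR}
For a proper map $f:Y\to V$ of smooth $M$-varieties we have $\loc_s\circ f_*=f^s_*\circ\loc_s$, where $f^s:Y^s\to V^s$ is the restriction of $f$.
\end{lemma}

\begin{proof}
Both sides are $\Rep(M)$-linear. By the self-intersection formula they agree on classes pushed forward from $Y^s$. So it suffices to find an element of $\Rep(M)$ of the form $1+(\text{terms of negative degree})$ which annihilates $K^M(Y\setminus Y^s)$.

By \cite{Su} and noetherian induction, $Y\setminus Y^s$ has a finite invariant stratification with the following property. Each stratum $Z$ embeds equivariantly in some $\P(E)$, and there are two $s$-weight spaces $E_i,E_j$ with $i<j$ in which all points of $Z$ have nonzero components. The bundles $E_i\otimes\Oc(1)$ and $E_j\otimes\Oc(1)$ then have nowhere vanishing invariant sections on $Z$. Hence $z=[\Oc_Z(1)]$ is a common root of the polynomials $\lambda_{-z}(E_i)$ and $\lambda_{-z}(E_j)$, and their resultant annihilates $K^M(Z)$. Up to a unit the resultant is $\lambda_{-1}(E_i\otimes E_j^*)$, which has the required form. Take the product over the strata.
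\end{proof}

\subsection{Newton polytopes}
Let $L$ be a reductive group with maximal torus $\T$, and put $A=\pi_0L$. We regard $\Rep(A)$ as a subring of $\Rep(L)$. Restriction to $\T$ loses information, so we define polytopes before restricting.

\begin{definition}
Write $a\in\Rep(L)$ as $\sum a_\rho\,\rho$ over the irreducible representations. The \emph{Newton polytope} $\Ne(a)$ is the convex hull of the $\T$-weights of all $\rho$ with $a_\rho\ne0$. We use the same definition when the $a_\rho$ are polynomials or series in $y$.
\end{definition}

For connected $L$ this is the polytope of \cite{FRW}. For a cocharacter $s$ of $L$, let $\deg_sa$ be the degree of the restriction of $a$ to $Z_L(s)$.

\begin{lemma}\label{lem:polytope}
Let $\Delta$ be a lattice polytope invariant under the normalizer $N_L(\T)$. Then $\Ne(a)\subset\Delta$ if and only if $\deg_sa\le\max_\Delta s$ for every cocharacter $s$ of $\T$.
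\end{lemma}

\begin{proof}
The inclusion clearly implies the inequalities. Suppose that it fails. Then the convex hull of $\Ne(a)\cup\Delta$ has a vertex $w\notin\Delta$. Let $\Gamma$ be the stabilizer of $w$ in $N_L(\T)$. Choose $s$ whose maximum on this hull is attained only at $w$. After summing over the finite orbit $\Gamma s$, we may assume $\Gamma\subset Z_L(s)$. It remains to show that $\sum a_\rho\,\rho_w\ne0$ in $\Rep(\Gamma)$, where $\rho_w$ is the weight space.

Let $E$ be the irreducible $L^0$-module with extreme weight $w$. The stabilizer in $L$ of its isomorphism class is $L'=L^0\Gamma$. Suppose $a_\rho\ne0$ and $\rho_w\ne0$. Since $w$ is a vertex, $\rho_w$ lies in the $E$-isotypic part $\rho'$ of $\rho$. By Clifford theory $\rho$ is induced from the $L'$-module $\rho'$. For two such representations $\rho,\tau$, the restriction $\Hom_{L^0}(\rho',\tau')\to\Hom(\rho_w,\tau_w)$ is bijective because $\dim E_w=1$. Taking $\Gamma$-invariants we get
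\[
\Hom_L(\rho,\tau)=\Hom_{L'}(\rho',\tau')=\Hom_\Gamma(\rho_w,\tau_w).
\]
So the nonzero $\rho_w$ in the sum are irreducible and pairwise distinct, and they cannot cancel.
\end{proof}

For a representation $\nu$ of $L$ put
\[
e=\lambda_{-1}(\nu^*),\qquad \Delta(\nu)=\text{the convex hull of the weights of }\Lambda^\bullet\nu^* .
\]
The maximum of $s$ on $\Delta(\nu)$ is the sum $d(s)$ of the positive $s$-weights of $\nu^*$. If $\nu$ has no zero weight, then $\Delta(\nu)=\Ne(e)$.

\begin{lemma}\label{lem:rigid}
Suppose that $e$ is not a zero divisor in $\Rep(L)$. If $\gamma\in\Rep(L)$ and $\Ne(\gamma e)\subset\Delta(\nu)$, then $\gamma\in\Rep(A)$.
\end{lemma}

\begin{proof}
We view virtual representations as functions on $L$. The function $e$ does not vanish identically on any component, since otherwise it would annihilate a nonzero element of $\Rep(A)\otimes\C$. Hence the semisimple elements $g$ with $e(g)\ne0$ are Zariski dense.

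Fix such a $g$, and let $s$ be a cocharacter of $Z_L(g)$. The Laurent polynomial $e(g\,s(\xi))$ has top degree exactly $d(s)$, while $(\gamma e)(g\,s(\xi))$ has top degree at most $d(s)$. The same holds for $-s$. So $\gamma(g\,s(\xi))$ is constant. Since $Z_L(g)$ is reductive, the differentials of its cocharacters span its Lie algebra $\mathfrak l^g$. Thus $d\gamma_g$ vanishes on $\mathfrak l^g$. It also vanishes on the complement $(1-\mathrm{Ad}\,g)\mathfrak l$, which is tangent to the conjugacy class. By density $\gamma$ is locally constant, and linear independence of characters gives $\gamma\in\Rep(A)$.
\end{proof}

\section{Local properties of motivic Chern classes}

\subsection{Smallness}
Let $x$ be an isolated point of $V^s$. Its attracting cell is
\[
V^s_x=\{v\in V:\lim_{\xi\to\infty}s(\xi)v=x\}.
\]

\begin{theorem}\label{thm:small}
Let $f:X\to V$ be a $G$-map to a smooth variety. Then $\mC(X\to V)$ is N-small. If $x$ is an isolated point of $V^s$ fixed by $Z_G(s)$, then the term of degree $0$ of $\loc_s\mC(X\to V)$ at $x$ equals $\chi_y(f^{-1}(V^s_x))$.
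\end{theorem}

\begin{proof}
We may assume that $X$ is smooth and $f$ is proper. The first claim follows from Lemma \ref{lem:LRR} and \eqref{eq:top}. They also show that the term in question is $\sum_nq^n\chi_y(F_n)$, where $F_n$ is the union of the components of $X^s$ over $x$ with $\rk N_-=n$. By properness, $f^{-1}(V^s_x)$ is the disjoint union of the attracting sets of the $F_n$. By \cite{BB}, the attracting set of $F_n$ is a bundle over $F_n$ with fiber $\C^n$, and the projection is $Z_G(s)$-equivariant. By \eqref{eq:chi} its genus is $q^n\chi_y(F_n)$.
\end{proof}

\begin{corollary}\label{cor:polytope}
Let a reductive group $L$ act on a smooth variety $S$ with a fixed point $x$. For every $L$-map $X\to S$ we have
\[
\Ne\big(\mC(X\to S)|x\big)\subset\Delta(T_xS).
\]
\end{corollary}

\begin{proof}
Restricting N-smallness to $x$ gives $\deg_s(\mC(X\to S)|x)\le d(s)$ for all $s$. Apply Lemma \ref{lem:polytope}.
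\end{proof}

\subsection{The mean value property}

\begin{definition}
A representation $\nu$ of a reductive group $L$ is \emph{unstable} if $\C[\nu]^L=\C$. In this case the \emph{mean value} of $a\in\Rep(L)[[y]]$ is
\[
\mu(a)=\left[\frac{a}{\lambda_y(\mathfrak l^*)}\otimes\C[\nu]\right]^{L^0}\in\Rep(A)[[y]].
\]
\end{definition}

The definition makes sense. The ring $\C[\nu]^{L^0}$ is a domain which is finite over $\C[\nu]^L$, so it equals $\C$. Hence $(E\otimes\C[\nu])^{L^0}$ has finite dimension for every representation $E$. For connected $L$ with maximal compact subgroup $L_c$ we have, coefficientwise in $y$,
\[
\mu(a)=\lim_{t\to1^-}\int_{L_c}\frac{a(g)\,dg}{\det(1-tg\,|\,\nu^*)\,\det(1+yg\,|\,\mathfrak l^*)}.
\]

The Koszul complex gives $[ae\otimes\C[\nu]]^{L^0}=[a]^{L^0}$ for all $a\in\Rep(L)$. If $\gamma e=0$, we take $a=\gamma\rho^*$ for all irreducible $\rho$ and find $\gamma=0$. Thus $e$ is not a zero divisor. We also get
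\begin{equation}\label{eq:unit}
\mu(\gamma e)=\gamma\,\Pi\quad\text{for }\gamma\in\Rep(A)[[y]],\qquad
\Pi=\sum_{k\ge0}q^k\,[\Sym^k\mathfrak l^*]^{L^0},
\end{equation}
and $\Pi$ is a unit.

\begin{theorem}\label{thm:mean}
Let $\nu$ be unstable, and let $X\to\nu$ be an $L$-map whose image does not contain $0$. Then $\mu\big(\mC(X\to\nu)|0\big)=0$.
\end{theorem}

\begin{proof}
We recall the stratification of the null cone, which here is all of $\nu$. Fix a norm on cocharacters, given by a rational $N_L(\T)$-invariant inner product. For $v\ne0$ let $k(v,\sigma)$ be the least weight of the cocharacter $\sigma$ occurring in $v$. A primitive $\sigma$ is \emph{optimal} for $v$ if it maximizes $k(v,\sigma)/\|\sigma\|$. By \cite{Ke}, optimal cocharacters exist and have $k(v,\sigma)>0$. They form one conjugacy class under $P_u$, the unipotent radical of the parabolic subgroup of $L^0$ defined by any one of them. The weights of $\sigma$ on $\mathfrak n=\mathrm{Lie}\,P_u$ are positive. By \cite{He}, finitely many pairs $(\sigma,k)$ occur up to conjugation, and the set
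\[
\Sigma=\{v:\sigma\text{ is optimal for }v,\ k(v,\sigma)=k\}
\]
is locally closed.

Put $M=Z_L(\sigma)$ and $P=M\ltimes P_u$. The group $P$ preserves $\Sigma$. If $v$ and $gv$ lie in $\Sigma$, then $\sigma$ and $g\sigma g^{-1}$ are both optimal for $gv$, so $g\in P$. Let $X'\subset X$ be the preimage of $\Sigma$. It follows that the disjoint union of the varieties $L\times^PX'$, over the $L$-conjugacy classes of pairs $(\sigma,k)$, maps bijectively onto $X$. A bijective equivariant map is an isomorphism over the strata of an invariant stratification. So we may assume $X=L\times^PX'$.

Let $E\subset\nu$ be the sum of the positive weight spaces of $\sigma$. It is a $P$-module, and $X'$ maps to $E\setminus\{0\}$. Put
\[
b=\mC(X'\to E)\in K^P(E)[y]=\Rep(M)[y].
\]
We have $E^\sigma_0=\{0\}$ and $\deg_\sigma\lambda_{-1}(E^*)=0$. So Theorem \ref{thm:small} gives $\deg_\sigma b<0$.

Under $K^L(L\times^PE)=K^P(E)$, the class $\mC(X\to L\times^PE)$ corresponds to $b\,\lambda_y((\mathfrak l/\mathfrak p)^*)$. Indeed, for $X'$ smooth and proper over $E$ this follows from the cotangent sequence of $X\to L/P$, and the general case follows by additivity. Now push forward along the proper map $L\times^PE\to\nu$. For a representation $\rho$ of $A$, the projection formula and Frobenius reciprocity give
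\[
\dim\big[\rho\otimes\mu(\mC(X\to\nu)|0)\big]^A=
\sum_i(-1)^i\dim H^i\Big(P,\ \rho\otimes\frac{b}{\lambda_y(\mathfrak p^*)}\otimes\C[E]\Big).
\]
The right hand side is extended linearly to virtual modules and is read coefficientwise in $y$. For a $P$-module $W$, the space $H^i(P,W)=H^i(\mathfrak n,W)^M$ is a subquotient of $(\Lambda^i\mathfrak n^*\otimes W)^M$. The $\sigma$-weights of $\rho$, $\mathfrak n^*$, $\mathfrak p^*$ and $\C[E]$ are at most $0$, and those of the constituents of $b$ are negative. So there are no $M$-invariants, and the sum is zero.
\end{proof}

\section{Axiomatic characterization of motivic Chern classes}

\subsection{Notations}
From now on $G$ acts on the smooth variety $V$ with finitely many orbits. For each orbit $\Theta$ choose a point $x=x_\Theta$ and a maximal reductive subgroup $L_\Theta$ of $G_x$. Then $K^G(\Theta)=\Rep(L_\Theta)$. Put
\[
A_\Theta=\pi_0L_\Theta=\pi_0G_x,\quad \nu_\Theta=T_xV/T_x\Theta,\quad
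e_\Theta=\lambda_{-1}(\nu_\Theta^*),\quad \Delta_\Theta=\Delta(\nu_\Theta).
\]
For $c\in K^G(V)[y]$ define
\[
m_\Theta(c)=\frac{c|\Theta}{\lambda_y(T^*\Theta)}\in\Rep(L_\Theta)[[y]].
\]

Order the orbits linearly so that all unions $V_{\succeq\Theta}$ and $V_{\succ\Theta}$ are open. Let $\iota:\Theta\to V_{\succeq\Theta}$ be the inclusion. By \cite[Thm.~9.1, Rem.~9.2]{FRW}, for every action with finitely many orbits the sequence
\begin{equation}\label{eq:ses}
0\to K^G(\Theta)\xrightarrow{\ \iota_*\ }K^G(V_{\succeq\Theta})\to K^G(V_{\succ\Theta})\to0
\end{equation}
is exact. In particular, push-forward from a union of closed orbits is injective.

Equivariant local systems on $\Theta$ correspond to representations of $A_\Theta$. The cover $G/G_x^0\to\Theta$ is equivariant for $G\times A_\Theta$, where $A_\Theta$ acts trivially on $V$. For a nontrivial irreducible representation $\rho$ of $A_\Theta$ put
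\[
\mC(\Theta,\rho)=\big[\mC(G/G_x^0\to V)\otimes\rho\big]^{A_\Theta}\in K^G(V)[y].
\]
Put $\mC(\Theta,1)=\mC(\Theta)=\mC(\Theta\subset V)$, and extend linearly to $\rho\in\Rep(A_\Theta)[y^{\pm1}]$. Since the cover is \'etale over $\Theta$ and proper over $V_{\succeq\Theta}$, we have
\begin{equation}\label{eq:lead}
\mC(\Theta,\rho)|V_{\succeq\Theta}=\iota_*\big(\rho\,\lambda_y(T^*\Theta)\big).
\end{equation}
The support, smallness, polytope and mean value conditions all pass to isotypic components. To verify them for $\mC(\Theta,\rho)$, we apply the results on maps $X\to V$ to the group $G\times A_\Theta$.

The next lemma is \cite[Lemma 5.1]{FRW} with the torus replaced by $L_\Theta$.

\begin{lemma}\label{lem:slice}
There is a smooth locally closed $L_\Theta$-invariant subvariety $S=S_\Theta$ through $x$, with $T_xS\simeq\nu_\Theta$, such that for every $G$-map $X\to V$
\[
m_\Theta(\mC(X\to V))=\mC(X\times_VS\to S)|x .
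\]
If $\nu_\Theta$ is unstable, then we may take $S\simeq\nu_\Theta$.
\end{lemma}

\begin{proof}
Write $L=L_\Theta$ and $\nu=\nu_\Theta$. By \cite{Su} and reductivity, the fixed point $x$ has an $L$-invariant affine neighborhood. It admits an $L$-map to $T_xV=T_x\Theta\oplus\nu$ which sends $x$ to $0$ and is \'etale at $x$. Let $S$ be the preimage of $\nu$. After inverting an invariant function, $S$ is \'etale over $\nu$ and transverse to all orbits. By Luna's fundamental lemma \cite{Lu}, after further shrinking $S\to\nu$ is the pull-back of an \'etale map $S/\!/L\to\nu/\!/L$. If $\nu/\!/L$ is a point, the component of $x$ is therefore isomorphic to $\nu$.

To prove the formula, let $f:X\to V$ be proper with $X$ smooth. The map $f$ is equivariant, hence transverse to $S$. So $X_S=f^{-1}(S)$ is smooth, and its normal bundle is the pull-back of the normal bundle $N_S$ of $S$. Base change gives
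\[
\big(f_*\lambda_y(T^*X)\big)|S=\lambda_y(N_S^*)\cdot f_*\lambda_y(T^*X_S).
\]
The fiber of $N_S$ at $x$ is $T_x\Theta$.
\end{proof}

\subsection{The characterization for arbitrary actions}
Let $\C^*$ act on the fibers of $T^*V$ by the character $q$. Pull-back identifies $K^G(V)[y^{\pm1}]$ with $K^{G\times\C^*}(T^*V)$. Let $\Lambda\subset T^*V$ be the union of the conormal bundles of the orbits. It is the zero locus of the moment map, hence closed.

\begin{theorem}\label{thm:span}
Let $G$ be any linear algebraic group acting on a smooth variety $V$ with finitely many orbits. Consider the classes $c\in K^G(V)[y^{\pm1}]$ such that
\begin{enumerate}
\item[(S)] $c$ vanishes on $T^*V\setminus\Lambda$,
\item[(N)] $c$ is N-small.
\end{enumerate}
They form a free $\Z[y^{\pm1}]$-module. A basis consists of the classes $\mC(\Theta,\rho)$, where $\Theta$ is an orbit and $\rho$ is an irreducible representation of $A_\Theta$.
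\end{theorem}

\begin{proof}
Motivic Chern classes satisfy (N) by Theorem \ref{thm:small}. For (S), let $f:Y\to V$ be a proper equivariant map with $Y$ smooth. Pull-back of covectors is an invariant section of $q\otimes T^*Y$ over $Y\times_VT^*V$. A covector which pulls back to zero annihilates the tangent space of the orbit. So this section has no zeros over $T^*V\setminus\Lambda$, and $\lambda_y(T^*Y)=\lambda_{-1}(q\otimes T^*Y)$ vanishes there. Flat base change gives (S) for $f_*\lambda_y(T^*Y)$.

The classes $\mC(\Theta,\rho)$ are linearly independent by \eqref{eq:ses} and \eqref{eq:lead}, because $\lambda_y(T^*\Theta)$ is not a zero divisor.

Now let $c$ satisfy (S) and (N), and suppose that $c|V_{\succ\Theta}=0$. We will show that
\begin{equation}\label{eq:claim}
c|V_{\succeq\Theta}=\iota_*\big(\gamma\,\lambda_y(T^*\Theta)\big)
\end{equation}
for some $\gamma\in\Rep(A_\Theta)[y^{\pm1}]$. Then $c-\mC(\Theta,\gamma)$ vanishes on $V_{\succeq\Theta}$, and the theorem follows by induction.

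First we obtain \eqref{eq:claim} with $\gamma\in\Rep(L_\Theta)[y^{\pm1}]$. By (S), $c$ is the push-forward of a class $\tilde c\in K^{G\times\C^*}(\Lambda)$. Suppose that $\tilde c$ vanishes over $V_{\succ\Xi}$ for some orbit $\Xi$. Then over $V_{\succeq\Xi}$ it comes from a class on the conormal bundle of $\Xi$, that is, from some $\gamma'\in K^G(\Xi)[y^{\pm1}]$. The conormal bundle is cut out in $T^*V|\Xi$ by the tautological section of $q\otimes T^*\Xi$. The Koszul class of this section is $u\,\lambda_y(T^*\Xi)$ for a unit $u$. Hence
\[
c|V_{\succeq\Xi}=\iota_*\big(u\gamma'\lambda_y(T^*\Xi)\big).
\]
If $\Xi\succ\Theta$, then \eqref{eq:ses} forces $\gamma'=0$, so $\tilde c$ vanishes over $V_{\succeq\Xi}$. Descending from the largest orbit we reach $\Xi=\Theta$, which gives \eqref{eq:claim}.

Next we use (N). Let $s$ be a cocharacter of $L_\Theta$, and put $M=Z_G(s)$ and $U=V_{\succeq\Theta}$. For $z\in U^s$ the surjection $\mathfrak g\to T_z(Gz)$ stays surjective on $s$-invariants, so $Mz$ is open in $(Gz)^s$. Therefore $M$ has finitely many orbits on $U^s$, and $\Theta^s$ is a union of closed ones. So the graded map $\iota^s_*:K^M(\Theta^s)\to K^M(U^s)$ is injective. By Lemma \ref{lem:LRR} and (N),
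\[
\deg_s\loc_s\big(\gamma\,\lambda_y(T^*\Theta)\big)\le0 .
\]
Restrict to the point $x_\Theta$ and the group $Z_{L_\Theta}(s)$. By \eqref{eq:top}, $\gamma$ is multiplied here by a series whose top term has degree $0$ and is not a zero divisor. Hence $\deg_s\gamma\le0$. This holds for all $s$, so $\Ne(\gamma)\subset\{0\}$ by Lemma \ref{lem:polytope}. A representation with only the zero weight is trivial on $L_\Theta^0$. Thus $\gamma\in\Rep(A_\Theta)[y^{\pm1}]$.
\end{proof}

\subsection{The interpolation theorem}

\begin{theorem}\label{thm:main}
Let a linear algebraic group $G$ act on a smooth variety $V$ with finitely many orbits. Assume that $\C[\nu_\Theta]^{L_\Theta}=\C$ for every orbit $\Theta$. Let $\Omega$ be an orbit and $\rho\in\Rep(A_\Omega)$. Then $\mC(\Omega,\rho)$ is the unique class $c\in K^G(V)[y]$ such that
\begin{enumerate}[(i)]
\item $m_\Omega(c)=\rho\,e_\Omega$,
\item $\Ne(m_\Theta(c))\subset\Delta_\Theta$ for all $\Theta\ne\Omega$,
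\item $\mu(m_\Theta(c))=0$ for all $\Theta\ne\Omega$.
\end{enumerate}
In particular, for $\rho=1$ these conditions characterize $\mC(\Omega\subset V)$.
\end{theorem}

\begin{proof}
The class $\mC(\Omega,\rho)$ satisfies (i) by \eqref{eq:lead}. By Lemma \ref{lem:slice}, condition (ii) follows from Corollary \ref{cor:polytope}, and (iii) follows from Theorem \ref{thm:mean}.

Let $\delta$ be the difference of two solutions. It satisfies (ii) and (iii) at every orbit, including $\Omega$. Suppose that $\delta|V_{\succ\Theta}=0$. By \eqref{eq:ses} we have $\delta|V_{\succeq\Theta}=\iota_*\gamma_0$ for some $\gamma_0$. Then $m_\Theta(\delta)=\gamma e_\Theta$ with $\gamma=\gamma_0/\lambda_y(T^*\Theta)$. Since $e_\Theta$ is not a zero divisor, condition (ii) and Lemma \ref{lem:rigid}, applied to each coefficient, give $\gamma\in\Rep(A_\Theta)[[y]]$. Condition (iii) and \eqref{eq:unit} give $\gamma=0$. So $\delta|V_{\succeq\Theta}=0$, and $\delta=0$ by induction.
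\end{proof}

\begin{corollary}\label{cor:positive}
For a positive action with arbitrary stabilizers, $\mC(\Omega,\rho)$ is the unique class which satisfies (i) and $\Ne(m_\Theta(c))\subset\Delta_\Theta\setminus\{0\}$ for all $\Theta\ne\Omega$.
\end{corollary}

\begin{proof}
We drop the index $\Theta$. Take a cocharacter of $\T$ which is positive on $\nu$, and let $\sigma$ be the sum of its conjugates under $N_L(\T)$. Then $\sigma$ is central in $L$ and positive on $\nu$. In particular $\nu$ is unstable. The maximum of $\sigma$ on $\Delta$ is attained only at $0$. So if $\Ne(a)\subset\Delta$, then $a=a_0+a_-$ with $a_0\in\Rep(A)[[y]]$ and $\deg_\sigma a_-<0$. As $\sigma$ acts trivially on $\mathfrak l^*$ and negatively on $\nu^*$, we have $\mu(a)=a_0\Pi$. Hence $\mu(a)=0$ if and only if $0\notin\Ne(a)$.
\end{proof}

For connected stabilizers we recover \cite[Thm.~5.5]{FRW}, without the divisibility axiom.

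\subsection{Vertex conditions}
When $\nu_\Theta$ has nonconstant invariants, one can prescribe a vertex coefficient in place of the mean value. This axiom uses some information about the position of $\Omega$. For solvable groups it uses only a choice between two opposite vertices, which plays the role of the slope in \cite{O,KW}.

\begin{theorem}\label{thm:vertex}
Suppose that the stabilizers are connected, or that $G$ is connected and solvable. Suppose also that no $\nu_\Theta$ has a zero weight. Fix an orbit $\Omega$. For each $\Theta\ne\Omega$ choose a cocharacter $s$ of $L_\Theta$ with $\nu_\Theta^s=0$. Then $\mC(\Omega)$ is the unique class which satisfies (i) with $\rho=1$, (ii), and
\begin{enumerate}
\item[(iii$'$)] for $\Theta\ne\Omega$, the term of $s$-degree $0$ of $m_\Theta(c)/e_\Theta$ is $\chi_y(\Omega\cap S^s_x)$, where $S=S_\Theta$ and $x=x_\Theta$.
\end{enumerate}
If $G$ is connected and solvable, then $\Omega\cap S^s_x$ is empty after possibly replacing $s$ by $-s$. With these choices, (ii) and (iii$'$) together say that
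\[
\Ne(m_\Theta(c))\subset\Delta_\Theta\setminus\{v\},
\]
where $v$ is the vertex of $\Delta_\Theta$ at which $s$ is maximal.
\end{theorem}

\begin{proof}
The class $\mC(\Omega)$ satisfies the conditions by Lemma \ref{lem:slice}, Corollary \ref{cor:polytope} and Theorem \ref{thm:small}. Each $L_\Theta$ is connected or diagonalizable. In both cases $e_\Theta$ vanishes identically on no component, so it is not a zero divisor. In both cases $Z_{L_\Theta}(s)$ maps onto $A_\Theta$. As in the proof of Theorem \ref{thm:main}, we get $m_\Theta(\delta)=\gamma e_\Theta$ with $\gamma\in\Rep(A_\Theta)[[y]]$. Then $\gamma=0$, by (iii$'$) for $\Theta\ne\Omega$ and by (i) for $\Theta=\Omega$.

Let $G$ be connected and solvable. We may assume $\Theta\subset\overline\Omega$. By \cite{Su}, an invariant neighborhood of $\Theta$ embeds equivariantly in a projective space. Consider the closure of $\Omega$ there, and the ideal of its boundary in its homogeneous coordinate ring. By the Lie-Kolchin theorem this ideal contains a $G$-eigenvector $f$ of some degree $d$. It vanishes at $x$ and nowhere on $\Omega$. Choose a linear form $l$ with $l(x)\ne0$ which is an eigenvector of $s$. The function $h=f/l^d$ satisfies $h(s(\xi)z)=\xi^bh(z)$ for an integer $b$. If $z\in\Omega\cap S^s_x$, then $l(z)\ne0$, $h(z)\ne0$ and $\lim_{\xi\to\infty}\xi^bh(z)=0$, so $b<0$. It suffices to choose the sign of $s$ so that $b\ge0$.
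\end{proof}

\section{Examples}

\subsection{Symmetric subgroups}
Let $\theta$ be an involution of a connected reductive group $H$, and let $G=H^\theta$ act on the flag variety of $H$. There are finitely many orbits, and the stabilizers are often disconnected. The action is positive, cf.\ \cite{MS}. Indeed, every Borel subgroup $B$ contains a $\theta$-stable maximal torus. The normal space at $B$ is $\mathfrak h/(\mathfrak g+\mathfrak b)$, which is a quotient of $\mathfrak h/(\mathfrak b+\theta\mathfrak b)$. If a cocharacter $\tau$ of the torus is positive on $\mathfrak h/\mathfrak b$, then $\tau+\theta\tau$ lies in $G\cap B$ and is positive on this quotient. So Corollary \ref{cor:positive} characterizes the classes of all orbits and all equivariant local systems on them.

\subsection{Spherical varieties}

\begin{proposition}
Theorem \ref{thm:main} applies to every smooth spherical variety of a connected reductive group.
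\end{proposition}

\begin{proof}
We use the local structure theorem \cite{BLV,Pe}. For an orbit $\Theta$ it gives a parabolic subgroup $M\ltimes P_u$ and an affine spherical $M$-subvariety $Z\subset V$. The map $P_u\times Z\to V$ is an open embedding, and $Z\cap\Theta$ is a closed orbit $Mx$ of $Z$. Hence $M_x$ is reductive, and $\nu_\Theta$ is the normal space of $Mx$ in the smooth variety $Z$. By Luna's slice theorem \cite{Lu}, $\dim\nu_\Theta/\!/M_x=\dim Z/\!/M=0$. Finally, we may choose $L_\Theta$ to contain $M_x$.
\end{proof}

\subsection{Representations of semisimple groups}
A nonzero representation of a semisimple group is never positive. Let $\SL_k\times\SL_n$ act on $\Hom(\C^k,\C^n)$ with $k<n$. The orbits are the loci of fixed rank $r$. The normal space is $\Hom(\C^{k-r},\C^{n-r})$, on which the subgroup $\SL_{n-r}$ of the stabilizer has a dense orbit. So Theorem \ref{thm:main} applies.

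\begin{example}
Let $\SL_2$ act on $\nu=\C^2$, and let $\Omega=\nu\setminus\{0\}$. Condition (ii) says that $c=a+b\,[\nu]$ with $a,b\in\Z[y]$. Condition (i) says that $a+2b=(1+y)^2$. Every irreducible representation occurs once in $\C[\nu]$, and
\[
\frac1{\lambda_y(\mathfrak l^*)}=\frac1{1-q^2}\sum_{j\ge0}q^j\,[\Sym^{2j}\nu].
\]
It follows that $\mu([\nu])=(1+q)\,\mu(1)$. So (iii) says that $a+(1-y)b=0$. The solution is $c=(y^2-1)+(1+y)[\nu]$, in agreement with \cite[Ex.~4.7]{FRW}.
\end{example}

\section{On the condition of Theorem \ref{thm:main}}

If an Euler class vanishes, the restrictions to the orbits need not determine a class at all. For instance, for the additive group acting on $\P^1$ by translations, the class of the fixed point restricts to zero on both orbits. In cohomology this is the only obstruction to interpolation. In K-theory there is another one.

\subsection{A counterexample with nonzero Euler classes}

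\begin{theorem}\label{thm:quadric}
For $k\ge2$, the group $G=\SO_{2k}\ltimes\C^{2k}$ acts on the smooth quadric $V$ of dimension $2k$ with three orbits, connected stabilizers and no zero normal weights. Let $\Omega$ be the orbit of codimension one, and $\Theta$ the fixed point. Then the class
\[
c=\mC(\Omega)-(q^k-1)\mC(\Theta)\ \ne\ \mC(\Omega)
\]
satisfies (S), (N) and (i), and it restricts to zero on both orbits other than $\Omega$.
\end{theorem}

Divisibility conditions, upper bounds on Newton polytopes and homogeneous linear equations all hold for a zero restriction. So no system of such conditions on the other orbits can single out $\mC(\Omega)$ here. In particular, the right hand side of (iii$'$) cannot in general be made zero.

\begin{proof}
Let $Q(v)=\langle v,v\rangle$ be a nondegenerate quadratic form on $\C^{2k}$, and put
\[
V=\{[z_0:v:z_\infty]\in\P^{2k+1}: z_0z_\infty=Q(v)\}.
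\]
The group $\SO_{2k}$ acts on $v$, and $a\in\C^{2k}$ acts by
\[
[z_0:v:z_\infty]\mapsto[z_0:v+z_0a:z_\infty+2\langle v,a\rangle+z_0Q(a)].
\]
The orbits are $\{z_0\ne0\}$, $\Omega=\{z_0=0,\ v\ne0\}$ and $\Theta=\{[0:0:1]\}$. Their stabilizers are $\SO_{2k}$, $P\ltimes\ell^\perp$ and $G$, where $P$ is the parabolic subgroup preserving an isotropic line $\ell$. All three are connected. The normal weight of $\Omega$ is inverse to the weight of $\ell$. The chart $z_\infty=1$ is the standard representation $\nu=\nu_\Theta$, with weights $\alpha_1^{\pm1},\dots,\alpha_k^{\pm1}$. It meets $\Omega$ in the punctured cone $C=\{Q=0\}\setminus\{0\}$.

Put $m=\mC(C\subset\nu)|0$ and $e=\prod_i(1-\alpha_i)(1-\alpha_i^{-1})$. We must show that $m=(q^k-1)e$. The rational function $m/e$ on $\T$ can have poles only along the divisors $\alpha_i=1$. The cone $C$ is the complement of the zero section in the bundle $\Oc(-1)$ over the projective quadric $\{Q=0\}$. This bundle has one fixed point for each weight $w$ of $\nu$. The tangent weights there are $w$ and the ratios $w'/w$ with $w'\ne w^{\pm1}$. By the Lefschetz formula, the pole of $m/e$ along $\alpha_i=1$ is therefore at most simple.

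On the other hand, $C$ is invariant under the full orthogonal group. So $m/e$ is invariant under the reflection $\alpha_i\mapsto\alpha_i^{-1}$, and its order along $\alpha_i=1$ is even. Hence $m/e$ has no poles. By Corollary \ref{cor:polytope} it is independent of the $\alpha_i$. For a generic $s$ the cell $\nu^s_0$ is an isotropic subspace of dimension $k$. Theorem \ref{thm:small} now gives $m/e=\chi_y(\C^k\setminus\{0\})=q^k-1$.

Thus $c|\Theta=0$. The remaining claims hold because $c$ agrees with $\mC(\Omega)$ outside $\Theta$, and by Theorem \ref{thm:span}.
\end{proof}

\subsection{Instability is the exact local condition}
Let $\nu$ be a representation of a reductive group $L$. Let $J\subset\Rep(L)[y]$ be the $\Z[y]$-span of the classes $\mC(X\to\nu)|0$, over all $L$-maps whose image misses $0$. A linear axiom valid for all these classes holds on $J$. To give uniqueness, it has to fail for every $\gamma e$ with $0\ne\gamma\in\Rep(A)[y]$.

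\begin{proposition}\label{prop:sharp}
The representation $\nu$ is unstable if and only if $\gamma e\notin J$ for all nonzero $\gamma\in\Rep(A)[y]$.
\end{proposition}

\begin{proof}
One direction follows from Theorem \ref{thm:mean} and \eqref{eq:unit}. Suppose that $\nu$ is not unstable. We may assume that $L$ is connected, because $X\mapsto L\times^{L^0}X$ corresponds to induction of representations. The relation will come from the motivic nearby fiber \cite{DL} of a degenerating closed orbit.

Choose a closed orbit $O\ne\{0\}$ and a homogeneous invariant $h$ of degree $d>0$ with $h|O=1$. The closure of $\{(tv,t):v\in O,\ t\ne0\}$ in $\nu\times\C$ satisfies $t^d=h$, so it is finite over $\nu$. Apply semistable reduction \cite{KKMS} to the function $t$ on it. The construction consists of a resolution, a base change $t=u^N$, a normalization and a toroidal blow-up. These steps can be made equivariant for the connected group $L\times\C^*$. We obtain a smooth variety $Y$ of some dimension $n$, a proper equivariant map $\eta:Y\to\nu$, and an $L$-invariant function $u$. The divisor $D=\sum D_i$ of $u$ is reduced with simple normal crossings, and $Y\setminus D\simeq O\times\C^*$. Here $\xi\in\C^*$ acts on $\nu$ by $\xi^N$, and $\Oc(-D)=\xi^{-1}\Oc$.

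Let $D_I^\circ$ be the set of points lying on exactly those $D_i$ with $i\in I$. Put $\ell_i=[\Oc(-D_i)]$ and
\[
\omega=\lambda_y(\Omega^1_Y(\log D))=\lambda_y(T^*Y)\prod_i\frac{1+y}{1+y\ell_i}.
\]
By adjunction and inclusion-exclusion,
\[
(1+y)^{|I|}\mC(D_I^\circ\subset Y)=\omega\prod_{i\in I}(1-\ell_i)\prod_{i\notin I}\ell_i .
\]
In particular
\begin{equation}\label{eq:log}
\mC(Y\setminus D\subset Y)=\xi^{-1}\omega,\qquad
\sum_I(1+y)^{|I|}\mC(D_I^\circ\subset Y)=\omega .
\end{equation}
If we forget the action of $\C^*$, the terms with $I\ne\emptyset$ thus add up to zero. Push this relation forward to $\nu$ and separate the parts lying over $0$. We get $\gamma e\in J$ for
\[
\gamma(y)=\sum_{I\ne\emptyset}(1+y)^{|I|}\chi_y\big(D_I^\circ\cap\eta^{-1}(0)\big).
\]

It remains to show that $\gamma\ne0$. Now keep only the action of $\C^*$, and put $F(\xi,y)=(\eta_*\omega)|0\,/\,e$. Theorem \ref{thm:small} and \eqref{eq:log} give
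\[
\lim_{\xi\to\infty}F=\gamma(y),\qquad \lim_{\xi\to0}\xi^{-1}F=\chi_y(O\times\C^*).
\]
The Serre dual of $\Omega^p_Y(\log D)$ is $\Omega^{n-p}_Y(\log D)(-D)$. Duality for $\eta$ therefore yields $F(\xi^{-1},y^{-1})=q^{-n}\xi^{-1}F(\xi,y)$. Letting $\xi\to0$ we find
\[
\gamma(y^{-1})=q^{-n}(q-1)\chi_y(O).
\]
The cohomology of the homogeneous space $O$ has only Hodge types $(p,p)$, since this holds for linear groups and their classifying spaces \cite[\S9.1]{De}. So the coefficient of $q^{\dim O}$ in $\chi_y(O)$ is $1$, and $\gamma\ne0$.
\end{proof}

\begin{remark}
Proposition \ref{prop:sharp} concerns axioms valid for all maps to $\nu\setminus\{0\}$. A particular action may admit axioms adapted to the orbit $\Omega$, as in Theorem \ref{thm:vertex}. For an arbitrary action we have determined the span of the motivic Chern classes, but not its distinguished basis. By Theorem \ref{thm:quadric}, a general rule selecting this basis must be inhomogeneous or must use more than the restrictions to the orbits.
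\end{remark}

\begin{thebibliography}{KKMS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann, C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem[BLV]{BLV} M. Brion, D. Luna, Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. 7 (1998).

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi, \emph{Chern-Schwartz-MacPherson classes of degeneracy loci}, Geom. Topol. 22 (2018).

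\bibitem[FRW]{FRW} L. M. Feh\'er, R. Rim\'anyi, A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, arXiv:1802.01503.

\bibitem[FRW2]{FRW2} L. M. Feh\'er, R. Rim\'anyi, A. Weber, \emph{Characteristic classes of orbit stratifications, the axiomatic approach}, arXiv:1811.11467.

\bibitem[He]{He} W. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. 55 (1979).

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Ko]{Ko} J. Koncki, \emph{Comparison of motivic Chern classes and stable envelopes for cotangent bundles}, arXiv:2006.02403.

\bibitem[KW]{KW} J. Koncki, A. Weber, \emph{Twisted motivic Chern class and stable envelopes}, arXiv:2101.12515.

\bibitem[KP]{KP} D. Kubrak, A. Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, arXiv:1910.12665.

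\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[MS]{MS} J. G. M. Mars, T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998).

\bibitem[O]{O} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem[PT]{PT} T. P\u adurariu, Y. Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv:2508.19624.

\bibitem[Pe]{Pe} N. Perrin, \emph{On the geometry of spherical varieties}, Transform. Groups 19 (2014).

\bibitem[RV]{RV} R. Rim\'anyi, A. Varchenko, \emph{Equivariant Chern-Schwartz-MacPherson classes in partial flag varieties: interpolation and formulae}, arXiv:1509.09315.

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Te]{Te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

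\bibitem[Th]{Th} R. W. Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).

\bibitem[We]{We} A. Weber, \emph{Hirzebruch class and Bia{\l}ynicki-Birula decomposition}, Transform. Groups 22 (2017).

\end{thebibliography}

\end{document}
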